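\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\HH}{\mathbf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bb}{\mathsf b}
\newcommand{\Ti}{T_{\rm i}}

\begin{document}
\title[Reacting Euler flow past bending walls]
{Steady Supersonic Reacting Euler Flow past Bending Walls: The Full Range of Turning Angles and Ignition Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar steady supersonic flow of an exothermically reacting polytropic gas along a Lipschitz wall that is close to a convex one. Global entropy solutions are constructed for every total turning angle below both the vacuum angle and $\pi$. The reaction rate is Lipschitz and may have an ignition temperature, so that the strong rarefaction wave can quench the reaction. The incoming temperature may have arbitrarily large total variation. We require the ignition temperature to differ from the temperatures ahead of and behind the rarefaction wave, and we show that the uniform $BV$ bound is false without either condition. Any heat release below the thermal choking limit is also admitted, provided that the wall bends only behind the reaction zone. The solutions are obtained by front tracking along curves that turn with the flow.
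\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the steady planar supersonic flow of a reacting gas along a wall that bends away from the stream. The flow obeys
\begin{equation}\label{sys}
\begin{cases}
\dv(\rho\uu)=0,\\
\dv(\rho\uu\otimes\uu)+\nabla p=0,\\
\dv(\rho B\uu)=\rho\phi(T)Y,\\
\dv(\rho Y\uu)=-\rho\phi(T)Y.
\end{cases}
\end{equation}
Here $\uu=(u,v)$, $\rho$, $p$, and $T$ are the velocity, density, pressure, and temperature, and $\phi$ is the reaction rate. The chemical energy $Y=\tilde qZ$ is the product of the binding energy $\tilde q$ and the fraction $Z$ of unburned gas. With $q=|\uu|$ and $\gamma>1$,
\[
p=R\rho T,\quad c^2=\frac{\gamma p}{\rho},\quad B=\frac{q^2}{2}+\frac{c^2}{\gamma-1},\quad
T\dd S=\frac{\dd(c^2)}{\gamma-1}-\frac{\dd p}{\rho}.
\]
The entropy $S$ is required to satisfy
\begin{equation}\label{ent}
\dv(\rho S\uu)\ge \rho\phi(T)Y/T .
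\end{equation}
We write $U=(u,v,p,\rho,Y)$, $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=e_{\theta+\pi/2}$, $\uu=qe_\theta$, $M=q/c$, and $\mu=\arcsin(1/M)$. We use the norm $\|f\|_{BV}=\sup|f|+\TV f$, and $\TV^+$ is the positive variation.

Fix $M_\infty>1$ and $p_\infty>0$. A Prandtl--Meyer wave that turns a non-reacting stream from the angle $0$ to the angle $\theta<0$ changes the Mach number from $M_\infty$ to $\mathcal M(\theta)$, and multiplies the temperature by $\Upsilon(\theta)$. These are given by
\begin{gather*}
\nu(\mathcal M(\theta))=\nu(M_\infty)-\theta,\qquad
\Upsilon(\theta)=\frac{2+(\gamma-1)M_\infty^2}{2+(\gamma-1)\mathcal M(\theta)^2},\\
\nu(M)=\int_1^M\frac{\sqrt{s^2-1}\,\dd s}{s(1+\frac{\gamma-1}{2}s^2)} .
\end{gather*}
The gas reaches vacuum when $-\theta$ equals $\Theta_{\rm vac}(M_\infty):=\nu(\infty)-\nu(M_\infty)$.

Fix also a nonincreasing function $\vartheta_*:[0,\infty)\to[-\Theta,0]$ with limit $-\Theta$, a compact set $\mathcal T\subset(0,\infty)$, and a number $N_*>0$. Our hypotheses are as follows.
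\begin{enumerate}
\item[$\mathbf{(H_1)}$] $0\le\Theta<\min\{\pi,\Theta_{\rm vac}(M_\infty)\}$. The wall is $\Gamma(s)=\int_0^se_{\vartheta(s')}\dd s'$, $s\ge0$, where $\vartheta\in BV$ is right-continuous, $\vartheta(0-)=0$, and
\[
\delta_{\rm w}(\vartheta):=\TV^+\vartheta+\sup(\vartheta-\vartheta_*)_++\sup(-\Theta-\vartheta)_+
\]
is small. The jump at $s=0$ is counted in $\TV^+\vartheta$.
\item[$\mathbf{(H_2)}$] The incoming flow $\bar U(y)$, $y\ge0$, satisfies $\bar T(y)\in\mathcal T$, $\TV\bar T\le N_*$, and $\bar Y\ge0$. Moreover,
\[
\delta_{\rm in}:=\|(\bar\theta,\ \bar p-p_\infty,\ \bar M-M_\infty,\ \bar Y)\|_{BV}
\]
is small.
\item[$\mathbf{(H_3)}$] $\phi$ is locally Lipschitz on $(0,\infty)$. For some $\Ti\ge0$, it vanishes on $(0,\Ti]$ and is positive on $(\Ti,\infty)$.
\item[$\mathbf{(H_4)}$] $\Ti\notin\mathcal T\cup\Upsilon(-\Theta)\mathcal T$.
\end{enumerate}
Set $\delta=\delta_{\rm w}+\delta_{\rm in}$. The bound $\Theta<\pi$ keeps the wall from running back into the incoming stream. For an Arrhenius rate, $\Ti=0$ and $\mathbf{(H_4)}$ is automatic.

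Let $\Omega$ be the region to the left of $\Gamma$ that is bounded by $\Gamma$ and the half-line $\{x=0,\,y\ge0\}$. We impose
\begin{equation}\label{ibc}
U(0,y)=\bar U(y)\quad\text{for }y>0,\qquad \uu\cdot e_\vartheta^\perp=0\quad\text{on }\Gamma .
\end{equation}

\begin{definition}[Entropy solutions]\label{def}
Write each scalar equation of \eqref{sys} as $\dv\HH(U)=G(U)$, and \eqref{ent} as $\dv\HH(U)\ge G(U)$. Let $U\in BV_{\rm loc}(\overline\Omega)$ be bounded, with $\rho$ and $p$ bounded away from zero. We call $U$ an entropy solution of \eqref{sys} and \eqref{ibc} if, for $\psi\in C_c^1(\R^2)$, the quantity
\begin{equation}\label{weak}
\iint_\Omega\big(\HH(U)\cdot\nabla\psi+G(U)\psi\big)\dd x\dd y+\int_0^\infty H_1(\bar U(y))\psi(0,y)\,\dd y
\end{equation}
vanishes for each equation of \eqref{sys}, and is nonpositive for \eqref{ent} when $\psi\ge0$. In the two momentum equations, the support of $\psi$ must not meet $\Gamma$.
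\end{definition}

The slip condition is contained in the weak form of the mass equation.

Global $BV$ solutions for reacting flow go back to Chen--Wagner \cite{CW}. They combined the Glimm scheme \cite{Gl} with operator splitting, and used the exponential decay of the reactant that follows from a positive lower bound for $\phi$. This was carried over to steady flow past wedges by Chen--Xiao--Zhang \cite{CXZ}, and to flow with a strong contact discontinuity by Xiang--Zhang--Zhao \cite{XZZ}. Hu \cite{Hu} studied stability and uniqueness for the one-dimensional Cauchy problem. Strong rarefaction waves were treated in $BV$ by Lewicka \cite{Le} for general systems, by Zhang \cite{Zh} for potential flow over a bending wall, by Ding--Yuan \cite{DY} for jets, and by Ding \cite{Di} for a reacting piston problem. Hu--Kuang \cite{HK} allowed an ignition temperature for a piston that drives a strong shock. Their rate may even jump at $\Ti$, but the temperature passes $\Ti$ only across that shock.

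The closest result is the existence theorem of Chen--Kuang--Zhang \cite[Theorem 8.1]{CKZ} for the present problem. There $\phi$ has a positive lower bound, $\bar U$ is a small perturbation of a constant state, and $\bar Z(\infty)=0$. In addition, $x$ serves as time, and $u$ must exceed the critical sound speed throughout the rarefaction wave. This forces $\Theta<\arccos\sqrt{(\gamma-1)/(\gamma+1)}$. For $\gamma=1.4$, that bound is less than $66^\circ$, whereas $\Theta_{\rm vac}(2)\approx104^\circ$.

We prove three results.
\begin{enumerate}
\item[(1)] Under $\mathbf{(H_1)}$--$\mathbf{(H_4)}$, a global entropy solution with uniformly bounded variation exists whenever $\delta$ is small (Theorem \ref{main}). Thus the turning angle ranges up to the vacuum angle, the rate needs no lower bound, and the variation of $\bar T$ need not be small. If the ignition temperature lies inside the rarefaction wave, the gas is quenched and the reactant does not decay.
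\item[(2)] Near a constant incoming state, $Y$ may take any value below
\[
Y_{\rm cr}=\frac{c_\infty^2(M_\infty^2-1)^2}{2(\gamma^2-1)M_\infty^2},
\]
provided that the wall is nearly straight in the reaction zone. Above this classical choking limit there is no global supersonic solution with bounded variation (Theorem \ref{large}).
\item[(3)] Hypothesis $\mathbf{(H_4)}$ cannot be dropped. If $\Ti$ is the temperature ahead of or behind the rarefaction wave, arbitrarily small data admit no uniform $BV$ bound (Theorem \ref{crit}).
\end{enumerate}
We do not treat uniqueness, vacuum, or a large bend inside a zone of large heat release. Result (3) disproves the uniform bound, and leaves open whether solutions with unbounded variation exist globally.

For large $\Theta$, no fixed direction is time-like. We therefore advance a polygonal curve that turns with the flow, and label its points by the stream function. Marching along streamlines is a familiar numerical device \cite{LH}. Waves are measured by their jumps in $\theta$. By the substitution principle of Munk--Prim \cite{MP}, $B$ is then passive in wave interactions. We use a variant of the simplified Riemann solver of \cite{Br} that keeps these jumps and stores all errors on streamlines. The errors are removed at every splitting step, so that no generation orders are needed. The exponential weights of \cite{Zh,Le,CKZ} become a single function of $\theta$. As in \cite{HK}, the consumption of reactant pays for some of the new waves. Finally, a wave balance in the manner of Glimm--Lax \cite{GL} shows that gas which is still burning at a late stage has been burning for a long time. This replaces the uniform decay of the reactant.

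The local estimates are collected in \S2, and the scheme is defined in \S3. Its variation is bounded in \S4 for the non-reacting step and in \S5 for the reacting step. The existence theorem is stated and proved in \S6. Large heat release is the subject of \S7, and the critical ignition temperatures that of \S8.

\section{Riemann Problem}

We attach to each state a number $\chi$, which records the direction of the advancing curve. Fix $\iota\in\{0,1\}$ and put
\[
P=\ln p,\quad w=(\theta,P,M,\chi),\quad V=(w,B,Y),\quad \omega=\iota\theta+\chi,\quad\beta=\theta-\omega .
\]
The normal to the curve will be $e_\omega$. The main case is $\iota=1$; the choice $\iota=0$, $\chi=0$ gives vertical lines. We call $V$ \emph{admissible} if $B>0$, $Y\ge0$, $M>1$, and $|\beta|+\mu<\pi/2$. The last inequality means that $q\cos\beta>c$.

Let $\mathcal K$ be a compact set of admissible states. Constants are computed on a fixed, slightly larger compact set $\mathcal K'$, and vectors carry the $\ell^1$ norm. The words \emph{below} and \emph{above} refer to the direction $e_\omega^\perp$, and $[f]=f_a-f_b$ is the value above minus the value below.

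\subsection{Nonlinear waves}
The homogeneous system has three families, ordered as $-<0<+$, with characteristic angles $\theta-\mu$, $\theta$, and $\theta+\mu$. We recall their standard properties \cite{CF,Da}; see also \cite[\S2]{CKZ}.

Across a contact discontinuity, $\theta$ and $p$ are continuous and the other variables are free. Across a wave of an \emph{acoustic} family $\pm$, $B$ and $Y$ are continuous, and we declare $\chi$ to be continuous as well. The strength of such a wave is $\alpha=[\theta]$. It is a rarefaction if $\alpha>0$ and a Lax shock if $\alpha<0$. Across a shock, $S$ increases in the flow direction. Across a rarefaction, $\theta\pm\nu(M)$ and
\[
\Pi=P+\frac{\gamma}{\gamma-1}\ln\Big(1+\frac{\gamma-1}2M^2\Big)
\]
are constant. We put $J=\theta+\nu(M)$, so that $(\theta,J,\Pi,\chi)$ are coordinates for $w$.

The oblique shock relations involve only the angles, the Mach numbers, and the pressure ratio. Hence the wave curves $w_a=\Phi_\pm(\alpha;w_b)$ do not depend on $(B,Y)$. They are $C^2$ for small $|\alpha|$, and $\dd P/\dd\alpha=\pm\gamma M^2/\sqrt{M^2-1}$ at $\alpha=0$.

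An \emph{acoustic front} is a jump $w_a=\Phi_\pm(\alpha;w_b)$ placed on a line parallel to $[\rho\uu]$. The angle $\sigma$ of this line is a Lipschitz function of $(\alpha,w_b)$ and equals $\theta\pm\mu$ at $\alpha=0$. For a shock, it is the exact angle. A \emph{$0$-front} is any jump with $[\theta]=0$, placed on a line of angle $\sigma=\theta$. For a $0$-front we write $\zeta=[(M,\chi)]$, and we regard $[P]$ as an error. The mass flux $\rho q\sin(\sigma-\theta)$ is continuous across every front.

\begin{lemma}\label{rar}
For a rarefaction front, $\theta_b\pm\mu_b<\sigma<\theta_a\pm\mu_a$. Moreover, $[\HH]\cdot e_\sigma^\perp=O(\alpha^2)$ for every flux in Definition \ref{def}.
\end{lemma}

\begin{proof}
Along the rarefaction curve, $\theta\pm\mu$ increases strictly with $\theta$, and $\dd\HH/\dd\theta$ is parallel to $e_{\theta\pm\mu}$. In particular, $\dd(\rho\uu)/\dd\theta=\pm\rho qMe_{\theta\pm\mu}$. Integration gives both claims.
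\end{proof}

\subsection{Riemann solvers}
\begin{lemma}[Accurate solver]\label{acc}
If $z=w_a-w_b$ is small, there are unique small $\alpha_-,\alpha_+\in\R$ and $\zeta'\in\R^2$ such that
\[
w_a=\Phi_+\big(\alpha_+;\,\Phi_-(\alpha_-;w_b)+(0,0,\zeta')\big).
\]
If $(w_b,z)$ is replaced by $(\tilde w_b,\tilde z)$, these strengths change by at most $C(|\tilde z-z|+|z||\tilde w_b-w_b|)$. For a $0$-front,
\begin{equation}\label{res}
|\alpha_-|+|\alpha_+|+|\zeta'-\zeta|\le C_0|[P]| .
\end{equation}
\end{lemma}

\begin{proof}
The two tangent vectors of $\Phi_\pm$ and the $(M,\chi)$-plane span $\R^4$. By the implicit function theorem, the strengths are $C^2$ functions of $(w_b,z)$. They vanish at $z=0$, and they equal $(0,\zeta,0)$ if $[\theta]=[P]=0$. The estimates follow.
\end{proof}

The jumps of $B$ and $Y$ are always put on the $0$-front. They need not be small.

When two fronts collide, we use a \emph{simplified solver}. Let $w_b,w_a$ be the outer states, and let $\alpha_\pm$ be the sum of the incoming strengths of the family $\pm$. Define $w_1,w_2$ by
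\[
w_1=\Phi_-(\alpha_-;w_b),\qquad \Phi_+(\alpha_+;w_2)=w_a .
\]
Since $\alpha_-+\alpha_+=\theta_a-\theta_b$, we have $\theta_1=\theta_2$. The outgoing fronts are the $-$ front $\alpha_-$, a $0$-front between $w_1$ and $w_2$, and the $+$ front $\alpha_+$. Acoustic fronts of zero strength are omitted.

\begin{lemma}\label{simp}
If two acoustic fronts $\alpha,\alpha'$ collide, then $|w_2-w_1|\le C_0|\alpha\alpha'|$. If an acoustic front $\alpha$ meets a $0$-front with jump $z=[w]$, then $|w_2-w_1-z|\le C_0|\alpha||z|$.
\end{lemma}

\begin{proof}
In each case, the vector on the left is a $C^2$ function of the two incoming jumps that vanishes when either of them does.
\end{proof}

\subsection{The reaction map}
For $d\ge0$, let $\mathcal R(V,d)$ be the admissible state in which $(B,Y)$ is replaced by $(B+d,Y-d)$, while the quantities
\[
\omega,\qquad \rho u_n,\qquad I:=u_n+\frac{p}{\rho u_n},\qquad q\sin\beta
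\]
are unchanged. Here $u_n=q\cos\beta$. Put $u_*=\gamma I/(\gamma+1)$. Since $RT=u_n(I-u_n)$, we find
\begin{equation}\label{ray}
\begin{gathered}
B=\frac{q^2\sin^2\beta}{2}+\frac{\gamma^2I^2}{2(\gamma^2-1)}-\frac{\gamma+1}{2(\gamma-1)}(u_n-u_*)^2,\\
u_n-u_*=\frac{u_n^2-c^2}{(\gamma+1)u_n}.
\end{gathered}
\end{equation}
Thus $\mathcal R$ is well defined and smooth as long as $d\le Y$ and
\[
d<\frac{(u_n^2-c^2)^2}{2(\gamma^2-1)u_n^2}.
\]
As $d$ increases, $u_n$ decreases and stays above $u_*>I/2$, so that $T$ increases. From $\dd p=-\rho u_n\dd u_n$ and the constancy of $q\sin\beta$, we obtain
\begin{equation}\label{rmap}
\partial_dS=1/T,\qquad |\partial_d\theta|\le C|\beta| .
\end{equation}
Finally, $\mathcal R(V,d)-V$ is $d$ times a smooth function of $(w,B,d)$. For two states with small increments $d_a,d_b$, this gives
\begin{equation}\label{rjump}
\big|[\mathcal R(V,d)-V]\big|\le C\big(|[d]|+\max\{d_a,d_b\}\,|[(w,B)]|\big).
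\end{equation}

\section{Construction of Approximate Solutions}

The scheme is defined in the quadrant $t,m\ge0$, where $t$ is the arc length along the wall and $m$ is the stream function. Let $h>0$, $t_k=kh$, and $\vartheta_k=\vartheta(t_k)$. Put $\vartheta_h=\vartheta_k$ on $[t_k,t_{k+1})$, and let $\Gamma_h$ be the corresponding polygonal wall.

Choose step functions $\bar U^h$ with finitely many jumps that sample the values of $\bar U$ and converge to $\bar U$ uniformly. At $t=0$, set $m=\int_0^y\bar\rho^h\bar u^h\,\dd y'$ and $\chi=-\iota\bar\theta^h$, so that $\omega=0$.

\subsection{Motion of the fronts}
At time $t$, there is a finite ordered list of fronts at positions $0\le m_1\le\dots\le m_n$. They separate cells with constant states $V_0,\dots,V_n$, and $\theta_0=\vartheta_h(t)$. Cells of zero width are allowed and are treated like the others. We denote the resulting function by $V_h(t,m)$ and write $V_{\rm top}=V_n$.

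Assign a number $\lambda>0$ to each cell by requiring that $\lambda_0=1$ and that
\begin{equation}\label{lam}
\frac{\lambda\cos\beta}{\cos(\sigma-\omega)}\quad\text{be continuous across every front.}
\end{equation}
A front moves with the speed
\begin{equation}\label{speed}
\dot m=\frac{\lambda\cos\beta}{\cos(\sigma-\omega)}\,\rho q\sin(\sigma-\theta),
\end{equation}
which has the same value on its two sides. Hence $0$-fronts are at rest, and $\pm\dot m>0$ for the family $\pm$. We have $[\ln\lambda]=0$ at a $0$-front, and
\begin{equation}\label{lamjump}
[\ln\lambda]=\alpha\,g_\pm(\alpha,w_b)
\end{equation}
at an acoustic front, where $g_\pm$ is Lipschitz. For a fixed adjacent cell, \eqref{speed} increases with $\sigma$. By Lemma \ref{rar}, adjacent rarefaction fronts of one family therefore never collide.

\subsection{The algorithm}
At each time $t_k$, we perform four operations.
\begin{enumerate}
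\item[(a)] If $k\ge1$, replace each state $V$ by $\mathcal R(V,d)$, where $d=hrY$ and $r=\lambda\phi(T)/q$ are evaluated at $t_k-$.
\item[(b)] Resolve every jump by the accurate solver.
\item[(c)] Insert at the wall a $+$ wave of strength $\theta_0-\vartheta_k$, so that the new lowest state has the angle $\vartheta_k$. If this wave is a rarefaction, it may be large.
\item[(d)] Divide every rarefaction into fronts of strength at most $h$.
\end{enumerate}
Between these times, two adjacent fronts \emph{collide} when their positions agree and the lower one is faster. We then apply the simplified solver. When the first front is a $-$ front at $m=0$, it \emph{reflects}: it is replaced by a $+$ front with the same strength and the same upper state. This leaves $\theta_0$ unchanged. Simultaneous collisions and reflections are processed one at a time, in any order. No rarefaction front ever exceeds the strength $h$.

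\begin{lemma}
Only finitely many collisions and reflections occur in $[t_k,t_{k+1})$.
\end{lemma}

\begin{proof}
In this interval, neither the number of acoustic fronts nor the number of $-$ fronts increases. A collision within one family lowers the first number, and a reflection lowers the second. Between such events, each crossing of two acoustic fronts lowers the number of pairs with a $+$ front below a $-$ front. Hence there are finitely many events that involve only acoustic fronts. Between them, no front is created, and each collision lowers the number of pairs whose families are in the wrong order.
\end{proof}

The variables $(B,Y)$ are constant between consecutive $0$-fronts, and these fronts do not move. Thus a cell whose closure contains $m$ descends from cells with the same property at all earlier times. Along this chain, which we call the \emph{streamline} $m$,
\begin{equation}\label{stream}
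B+Y=\bar B^h+\bar Y^h,\qquad Y(t+)=\bar Y^h\prod_{0<t_k\le t}\big(1-hr(t_k-,m)\big).
\end{equation}

\subsection{Return to the physical plane}
Define $X_h$ by $X_h(0,0)=0$ and
\begin{equation}\label{X}
\partial_tX=\lambda e_\theta,\qquad \partial_mX=\frac{e_\omega^\perp}{\rho q\cos\beta}.
\end{equation}
These equations are compatible. Indeed, along a front,
\[
\partial_tX+\dot m\,\partial_mX=\frac{\lambda\cos\beta}{\cos(\sigma-\omega)}\,e_\sigma
\]
has the same value on both sides, and $\partial_mX$ is not changed by operation (a). Thus $X_h$ is continuous and piecewise affine, with Jacobian $\lambda/(\rho q)$. It sends $\{m=0\}$ onto $\Gamma_h$, $\{t=0\}$ onto the inflow half-line, and each front onto a segment with its angle $\sigma$.

\begin{lemma}\label{bilip}
Let $X$ be a Lipschitz map of the quadrant that satisfies \eqref{X}, with states in $\mathcal K$, $C^{-1}\le\lambda\le C$, $X(0,0)=0$, and $\omega=0$ at $t=0$. Assume that $-\Theta-\eta\le\theta\le\eta$, where $\Theta<\pi$ and $\eta$ is small. Then $X$ is a bi-Lipschitz map onto the closed region bounded by its two edges, with uniform constants.
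\end{lemma}

\begin{proof}
Let $(x',y')$ be the coordinates along $e_{-\omega_0}$ and $e_{-\omega_0}^\perp$, where $\omega_0=(\pi+\Theta)/4$. Then $\partial_tx'=\lambda\cos(\theta+\omega_0)\ge C^{-1}$. Hence $(t,m)\mapsto(x',m)$ is bi-Lipschitz onto $\{m\ge0,\ x'\ge x'(0,m)\}$. Since $x'(0,m)=-y(m)\sin\omega_0$ decreases to $-\infty$, the sections of this set for fixed $x'$ are half-lines that grow with $x'$. On them,
\[
\partial_my'\big|_{x'}=\frac{\lambda}{\rho q\,\partial_tx'}\ge C^{-1}.
\]
Therefore $(x',m)\mapsto(x',y')$ is bi-Lipschitz onto the region above the graph formed by the two edges.
\end{proof}

\section{Glimm-Type Functional and the Non-Reacting Step}

Let $W(\theta)=e^{K(\theta-\theta_{\min})}\ge1$, where $\theta_{\min}$ is the least angle in $\mathcal K'$. We take
\[
A=5C_0+2,\qquad K=C_0A+2 .
\]
Each front receives a weak strength $\bb$ and a weighted strength $\ell\ge\bb$:
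\[
\begin{array}{lll}
-\text{ front}: & \bb=|\alpha|, & \ell=2\big|\int_{\theta_b}^{\theta_a}W(\theta)\,\dd\theta\big|,\\[3pt]
0\text{-front}: & \bb=|\zeta|+A|[P]|,\quad & \ell=W(\theta)\,\bb,\\[3pt]
+\text{ front}: & \bb=\max\{-\alpha,0\}, & \ell=\bb .
\end{array}
\]
Thus the rarefactions of the family $+$ are not counted at all. Two fronts \emph{approach} if the lower one belongs to a higher family, or if they belong to the same acoustic family and at least one is a shock. Define
\[
L=\sum\ell,\qquad Q=\sum_{\rm approaching}\bb\,\bb',\qquad F=L+K_1Q .
\]
Operation (d) changes none of these. The constant $K_1$ is chosen below, and then a small $\eta>0$. We work under the inductive assumption
\begin{equation}\label{A}
\text{all states lie in }\mathcal K,\qquad \sum|\alpha|\le4,\qquad L\le\eta,\qquad h\le\eta .
\end{equation}
By \eqref{lamjump}, it implies that $C^{-1}\le\lambda\le C$. Hence there are constants with
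\begin{equation}\label{Lam}
0<\Lambda_1<|\dot m|<\Lambda_2\qquad\text{for all acoustic fronts.}
\end{equation}

The \emph{size} of an acoustic front is $|\alpha|$, and that of a $0$-front is $\bb$. All sizes are at most $\eta$. For a collision, let $\mathcal I$ be the product of the two incoming sizes. For a reflection, let $\mathcal I=|\alpha|/2$.

\begin{proposition}\label{coll}
Under \eqref{A}, each collision or reflection satisfies $\Delta F\le-\mathcal I$.
\end{proposition}

\begin{proof}
Let $e^{K\eta}\le2$, and let $C_1$ denote a constant that depends only on $\mathcal K'$, $A$, and $K$. The weights of the fronts not involved do not change. When two fronts merge, the outgoing shock or rarefaction is no stronger than the incoming ones of its kind together. Hence Lemma \ref{simp} gives
\[
\Delta Q\le C_1\mathcal IL
\]
at every collision, with the additional term $-\mathcal I$ on the right if neither front is a $+$ rarefaction.

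\textbf{Case 1.} \emph{A $+$ rarefaction $\alpha$ meets a $0$-front or a $-$ front.} A $0$-front passes from the angle $\theta_b+\alpha$ to the angle $\theta_b$. Therefore
\[
\Delta L\le W(\theta_b)\,\bb\,(1+C_0A\alpha-e^{K\alpha})\le-2\mathcal I .
\]
For a $-$ front $\alpha'$, put $\theta_1=\theta_b+\alpha'$. Its outgoing weighted strength is $\ell'\ge W(\theta_1)|\alpha'|$, and its incoming one is $e^{K\alpha}\ell'$. The new $0$-front has weighted strength at most $W(\theta_1)C_0A\alpha|\alpha'|$. Again $\Delta L\le-2\mathcal I$.

\textbf{Case 2.} \emph{A $+$ rarefaction $\alpha$ meets a $+$ shock $\alpha'$.} By cancellation,
\[
\Delta L\le-\min\{\alpha,|\alpha'|\}+C_1\mathcal I\le-2\mathcal I,
\]
provided that $(C_1+2)\eta\le1$.

\textbf{Case 3.} \emph{Any other collision.} If the families differ, the weight of each front changes by at most a constant times the size of the other. If they agree, $\ell$ is subadditive. Thus $\Delta L\le C_1\mathcal I$, while $\Delta Q\le-\mathcal I+C_1\mathcal IL$.

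\textbf{Case 4.} \emph{A reflection.} Here $\Delta L\le-|\alpha|$ and $\Delta Q\le|\alpha|L$.

The claim follows with $K_1=C_1+2$, if $K_1C_1\eta\le1$ and $2K_1\eta\le1$.
\end{proof}

\begin{lemma}\label{resolve}
Under \eqref{A}, resolving a $0$-front by the accurate solver gives $\Delta F\le-|[P]|$.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle of the front. By \eqref{res}, for small $\eta$, the three outgoing waves have total weighted strength at most
\[
W(\theta)\big(4|\alpha_-|+(1+2K|\alpha_-|)|\zeta'|+|\alpha_+|\big)\le W(\theta)\big(|\zeta|+5C_0|[P]|\big).
\]
Thus $\Delta L\le-2|[P]|$. Since $|\zeta'|\le\bb$, we also have $\Delta Q\le C_0|[P]|L$. It suffices to take $K_1C_0\eta\le1$.
\end{proof}

\section{BV Bounds for the Reacting Step}

\subsection{Local estimates}
For $k\ge1$, define the following quantities at $t_k-$:
\begin{gather*}
a_k=\max\{Y:\phi(T)>0\},\qquad N_k=\sum_{\rm fronts}|[(w,B)]|,\qquad E_k=\sum_{0\text{-fronts}}|[P]|,\\
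D_k=\sum_{\rm fronts}\big(|[d]|+\max\{d_a,d_b\}|[(w,B)]|\big)+d_0|\beta_0| .
\end{gather*}
The subscript $0$ refers to the lowest cell, and $a_k=0$ if no cell reacts. Note that $a_k$ ignores the gas that is not burning. Put
\begin{align*}
\mathcal E(t)={}&\|\bar\theta\|_{BV}+\TV(\bar p,\bar M,\bar Y)+\TV^+\big(\vartheta;[0,t]\big)\\
&+\sum_{0<t_k\le t}ha_k\big(N_k+|\beta_0(t_k-)|\big).
\end{align*}
Variations of $V_h$ are taken over the whole list of cells.

\begin{proposition}\label{apriori}
Let $h$ be small and $\mathcal E(t)\le\eta$. Suppose that \eqref{A} holds just before every event up to time $t$, and that the waves in operation {\rm(c)} have their states in $\mathcal K'$. Then, after these events,
\begin{gather}
F+\TV Y+\sum\mathcal I+\sum_{t_k\le t}(E_k+D_k)\le C\mathcal E(t),\label{Fbound}\\
\TV B\le\TV\bar B+C\mathcal E(t).\label{Bbound}
\end{gather}
\end{proposition}

\begin{proof}
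Label the two sides of a front at $t_k-$ so that $r_1\le r_2$, and let $hr\le1$. Since $d=hrY$,
\[
|[d]|\le hr_1|[Y]|+hY_2|[r]|,\qquad |[Y-d]|\le(1-hr_1)|[Y]|+hY_2|[r]| .
\]
If $[r]\ne0$, then $r_2>0$, so that $Y_2\le a_k$. Moreover, $|[r]|\le C|[(w,B)]|$ by \eqref{lamjump} and $\mathbf{(H_3)}$, and $d\le Cha_k$ in every cell. Summing over the fronts yields
\[
D_k+\TV Y(t_k+)\le\TV Y(t_k-)+Cha_k(N_k+|\beta_0|).
\]
Collisions do not change $\TV Y$ or $\TV B$, and operation (a) increases $\TV B$ by at most $D_k$. This proves the bounds for $\TV Y$, $\sum D_k$, and $\TV B$.

If operation (a) were omitted, operation (b) would lower $F$ by at least $E_k$, by Lemma \ref{resolve}. By \eqref{rjump} and Lemma \ref{acc}, including (a) changes the outgoing strengths by at most $CD_k$ in total. It also changes the angle $\theta_b$ at each front by at most $Cd_b$. The quantities $\bb$, $\ell$, and $Q$ are Lipschitz functions of the strengths; for $Q$, note that two $-$ fronts contribute $|\alpha\alpha'|-\alpha_+\alpha'_+$. Hence including (a) changes $F$ by at most $CD_k$.

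By \eqref{rmap}, the wave in operation (c) has the strength $\vartheta_{k-1}-\vartheta_k+O(D_k)$. Only its negative part is counted in $F$. Therefore
\[
F(t_k+)\le F(t_k-)-E_k+CD_k+C(\vartheta_k-\vartheta_{k-1})_+ .
\]
Finally, $F(0+)\le C\mathcal E(0)$. Adding these inequalities and those of Proposition \ref{coll} gives \eqref{Fbound}.
\end{proof}

The next lemma bounds the strong rarefaction wave and locates it.

\begin{lemma}\label{locate}
In the situation of Proposition \ref{apriori},
\begin{equation}\label{range}
\vartheta_h(t)-L\le\theta\le\theta_{\rm top}+L,\qquad \sum|\alpha|\le\theta_{\rm top}-\vartheta_h(t)+2L .
\end{equation}
Moreover, for every $s\ge0$,
\begin{align}
\theta(t,m)&\ge\theta_{\rm top}-C\mathcal E(t) &&\text{if }m>\Lambda_2t,\label{ahead}\\
\theta(t,m)&\le\vartheta_h(s)+C\mathcal E(t) &&\text{if }m<\Lambda_1(t-s).\label{behind}
\end{align}
\end{lemma}

\begin{proof}
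The negative jumps of $\theta$ add up to at most $L$, which gives \eqref{range}. The $-$ rarefactions also add up to at most $L$.

Consider the total strength of the $+$ rarefactions. It does not increase at a collision, and it increases by at most $2\mathcal I$ at a reflection. In operations (a)--(b), its local increases add up to at most $C(E_k+D_k)$ for $k\ge1$, and to at most $C\mathcal E(0)$ for $k=0$. In operation (c), with $k\ge1$, it increases at the wall by at most $(\vartheta_{k-1}-\vartheta_k)_++CD_k$.

By \eqref{Lam}, no $+$ front enters either of the two regions in \eqref{ahead}--\eqref{behind} through its slanted side. By \eqref{Fbound}, the first region therefore contains $+$ rarefactions of total strength at most $C\mathcal E(t)$. For the second region, the bound is
\[
C\mathcal E(t)+\sum_{s<t_k\le t}(\vartheta_{k-1}-\vartheta_k)_+\le\vartheta_h(s)-\vartheta_h(t)+C\mathcal E(t).
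\]
Now sum the jumps of $\theta$, from the top in the first case and from the wall in the second.
\end{proof}

\subsection{Global estimates}
Let $\mathcal A$ be the Prandtl--Meyer arc
\[
J=J_\infty:=\nu(M_\infty),\qquad \Pi=\Pi_\infty,\qquad \chi=0,\qquad -\Theta\le\theta\le0,
\]
where $\Pi_\infty$ is the value of $\Pi$ at $(p_\infty,M_\infty)$. It is compact because $\Theta<\Theta_{\rm vac}(M_\infty)$. For $\iota=1$, it consists of admissible states, since $\beta=0$ on it. For $\iota=0$, we assume in addition that $u>c$ on $\mathcal A$.

Let $\mathcal K$ and $\mathcal K'$ be closed boxes in the coordinates $(\theta,J,\Pi,\chi,B,Y)$. In the first four, they are small neighborhoods of $\mathcal A$. The range of $B$ is a neighborhood of all values permitted by $\mathbf{(H_2)}$, and $0\le Y\le1$.

\begin{proposition}\label{global}
Assume $\mathbf{(H_1)}$--$\mathbf{(H_4)}$. If $\delta$ and $h$ are small, then $V_h$ is defined for all $t\ge0$ and satisfies \eqref{A}. Moreover, $\mathcal E(t)\le C\delta$, $\TV V_h(t,\cdot)\le C$, and
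\begin{gather}
\|(J-J_\infty,\Pi-\Pi_\infty,\chi,Y)(t,\cdot)\|_{BV}\le C\delta,\qquad -\Theta-C\delta\le\theta\le C\delta,\label{close}\\
\phi(T)Y\le C\delta e^{-\kappa t}\label{decay}
\end{gather}
for some $\kappa>0$. All constants are independent of $h$.
\end{proposition}

\begin{proof}
Put $\mathcal S(t)=\delta+\sum_{0<t_k\le t}ha_k$. We argue by induction on the events, assuming \eqref{A} and $\mathcal S\le\eta_1$. The constant $\eta_1$ is small and independent of $\delta$.

\textbf{1.} By \eqref{A} and \eqref{Bbound}, $N_k\le C(1+\mathcal E(t_k-))$. Hence $\mathcal E\le C\mathcal S\le\eta$, by induction on $k$. A collision, a reflection, and operations (a)--(b) produce states close to the previous ones, and so does a shock in operation (c). A rarefaction in (c) keeps $J$, $\Pi$, and $\chi$, and ends at the angle $\vartheta_k\ge-\Theta-\delta$. Thus the next event can be carried out in $\mathcal K'$, and Proposition \ref{apriori} applies to it.

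The top cell changes only by reaction, so it stays within $C\mathcal S$ of its initial state. The jumps of $J$, $\Pi$, and $\chi$ vanish at $+$ rarefactions, and they are at most $C\bb$ at the other fronts. Together with \eqref{range}, this gives \eqref{close} with $\mathcal S$ in place of $\delta$, and $\sum|\alpha|\le\Theta+C\mathcal S$. By \eqref{stream}, $0\le B-\bar B^h\le\delta$. Thus \eqref{A} holds again after the event, if $\eta_1$ is small.

\textbf{2.} It remains to improve the bound for $\mathcal S$. The temperature is a constant multiple of $B/(2+(\gamma-1)M^2)$. By Step 1, on a streamline with incoming temperature $\bar T\in\mathcal T$,
\begin{equation}\label{temp}
T=\Upsilon(\theta)\,\bar T+O(\eta_1).
\end{equation}
The function $\Upsilon$ is increasing, and $\Upsilon(0)=1$. By $\mathbf{(H_4)}$, there is $g>0$ such that $\bar T$ and $\Upsilon(-\Theta)\bar T$ are at distance at least $3g$ from $\Ti$ for all $\bar T\in\mathcal T$. Choose $s_1\ge1$ with
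\[
\big(\Upsilon(\vartheta_*(s_1-1))-\Upsilon(-\Theta)\big)\max\mathcal T\le g ,
\]
and note that $\vartheta_h(s_1)\le\vartheta_*(s_1-1)+\delta$. By $\mathbf{(H_3)}$, there is $\kappa_0>0$ such that $r\ge\kappa_0$ whenever $T\ge\Ti+g$. For small $\eta_1$, \eqref{temp} and Lemma \ref{locate} leave three possibilities for a streamline $m$.
\begin{enumerate}
\item[(i)] $\bar T<\Ti$. Then $r=0$ at all times.
\item[(ii)] $\Upsilon(-\Theta)\bar T>\Ti$. Then $r\ge\kappa_0$ at all times.
\item[(iii)] $\Upsilon(-\Theta)\bar T<\Ti<\bar T$. Then $r\ge\kappa_0$ for $t<m/\Lambda_2$, by \eqref{ahead}. Also $r=0$ for $t>s_1+m/\Lambda_1$, by \eqref{behind}.
\end{enumerate}
Suppose that $r(t,m)>0$. In case (iii), $m\ge\Lambda_1(t-s_1)$. Hence, in both cases (ii) and (iii), the streamline has burned with $r\ge\kappa_0$ at all times before $(\Lambda_1/\Lambda_2)(t-s_1)$. By \eqref{stream},
\[
Y(t,m)\le C\delta e^{-\kappa t},\qquad\kappa=\kappa_0\Lambda_1/\Lambda_2 .
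\]
This bounds $a_k$ before the operations at $t_k$ are performed. It gives $\mathcal S\le C\delta$, which is less than $\eta_1$ for small $\delta$. The induction is complete, and all the estimates follow.
\end{proof}

\section{Convergence and Consistency}

Let $\mathcal I_k$ be the sum of $\mathcal I$ over the events in $[t_{k-1},t_k)$. By \eqref{Fbound}, $\sum_k\mathcal I_k\le C$.

\begin{lemma}\label{time}
For every $m_*>0$, there is $C_*$, independent of $h$, such that
\[
\int_0^{m_*}|V_h(t,m)-V_h(t',m)|\,\dd m\le C_*(|t-t'|+h).
\]
For $t_{k-1}<t<t_k$, we also have
\[
\sum_{0\text{-fronts}}|[P]|\le C\mathcal I_k,\qquad
\int_0^{m_*}|\lambda_h(t,m)-\lambda_h(t_k-,m)|\,\dd m\le C_*(h+\mathcal I_k).
\]
\end{lemma}

\begin{proof}
The variation and the front speeds are bounded, and operation (a) changes each state by $O(h)$. This proves the first estimate. The errors $[P]$ vanish after operation (b), and their sum grows by at most $C_0\mathcal I$ at a collision. This proves the second.

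By \eqref{lamjump}, $\ln\lambda_h(t,m)$ is the sum of $\alpha g_\pm(\alpha,w_b)$ over the acoustic fronts below $m$. At a collision, the strengths are kept or added, and the arguments of $g_\pm$ for each front change by at most a constant times the size of the other front. Thus the sum changes by $O(\mathcal I)$. The same is true at a reflection. The motion of the fronts contributes $O(h)$ to the integral.
\end{proof}

\begin{proposition}\label{limit}
Along a sequence $h\to0$, $V_h\to V$ in $L^1_{\rm loc}$, and $X_h\to X$ locally uniformly. The map $X$ is bi-Lipschitz onto $\overline\Omega$, and the physical state $U$ given by $V\circ X^{-1}$ is an entropy solution.
\end{proposition}

\begin{proof}
By Proposition \ref{global}, Lemma \ref{time}, and Helly's theorem, we may assume that $V_h(t,\cdot)\to V(t,\cdot)$ in $L^1_{\rm loc}$ for every $t$. We may also assume that $X_h\to X$ locally uniformly and that $\lambda_h\to\lambda$ weakly-$*$ in $L^\infty$. Then $X$ satisfies \eqref{X}, and Lemma \ref{bilip} applies to $X_h$ and to $X$. Since $V\in BV_{\rm loc}$, also $U\in BV_{\rm loc}(\overline\Omega)$.

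Let $U_h$ be the piecewise constant flow on the image $\Omega_h$ of $X_h$. Let $\psi$ be as in Definition \ref{def}. The divergence theorem gives
\begin{align*}
&\iint_{\Omega_h}\HH(U_h)\cdot\nabla\psi\,\dd x\dd y+\int_0^\infty H_1(\bar U^h)\psi(0,y)\,\dd y\\
&\qquad=-\sum_{\rm fronts}\int[\HH]\cdot e_\sigma^\perp\,\psi\,\dd l
-\sum_{k\ge1}\int_{X_h(t_k,\cdot)}\big(\HH(t_k+)-\HH(t_k-)\big)\cdot e_\omega\,\psi\,\dd l .
\end{align*}
There is no wall term. Indeed, $\theta_0=\vartheta_h$, and in the momentum equations $\psi$ vanishes on $\Gamma_h$ for small $h$.

Shocks contribute zero to the first sum on the right, except for the entropy flux, for which $[\HH]\cdot e_\sigma^\perp\ge0$. By Lemma \ref{rar}, the rarefaction fronts contribute $O(h)$. A $0$-front contributes $O(|[P]|)$ per unit time, so that by Lemma \ref{time} these fronts contribute $O(h\sum\mathcal I_k)=O(h)$.

On the curve $X_h(t_k,\cdot)$, we have $\dd m=\rho q\cos\beta\,\dd l$. By the definition of $\mathcal R$ and \eqref{rmap}, the second sum equals
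\[
\sum_{k\ge1}h\int_0^\infty\Big(\frac{\lambda_hG(U_h)}{\rho_hq_h}\,\psi(X_h)\Big)(t_k-,m)\,\dd m+O(h).
\]
By Lemma \ref{time}, and since the Jacobian of $X_h$ is $\lambda_h/(\rho_hq_h)$, this is $\iint_{\Omega_h}G(U_h)\psi\,\dd x\dd y+O(h)$.

Thus the analogue of \eqref{weak} for $U_h$ is $O(h)$, and it is at most $O(h)$ for the entropy. In the variables $(t,m)$, its integrand is the product of $\lambda_h$ and a strongly convergent function. Hence we may pass to the limit.
\end{proof}

\begin{theorem}[Existence]\label{main}
Assume $\mathbf{(H_1)}$--$\mathbf{(H_4)}$. There are positive constants $\varepsilon$, $C$, and $\kappa$, depending only on the gas, $\phi$, $M_\infty$, $p_\infty$, $\vartheta_*$, $\mathcal T$, and $N_*$, with the following property. If $\delta\le\varepsilon$, then problem \eqref{sys} and \eqref{ibc} has a global entropy solution $U$.

Moreover, there is a bi-Lipschitz map $X:[0,\infty)^2\to\overline\Omega$ such that $X(t,0)=\Gamma(t)$, $X(0,\cdot)$ is the inflow half-line parametrized by the mass flux, and the curves $X(\cdot,m)$ are streamlines. In these coordinates, the following hold for all $t\ge0$.
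\begin{enumerate}
\item[(i)] $\TV U(t,\cdot)\le C$, $\ -\Theta-C\delta\le\theta\le C\delta$, $\ 0\le B-\bar B\le\delta$, and
\[
\|(J-J_\infty,\Pi-\Pi_\infty,Y)(t,\cdot)\|_{BV}\le C\delta,\qquad \TV B(t,\cdot)\le\TV\bar B+C\delta .
\]
\item[(ii)] $0\le\phi(T)Y\le C\delta e^{-\kappa t}$. On almost every streamline with $\Upsilon(-\Theta)\bar T<\Ti<\bar T$, the reaction stops before $t=C(1+m)$, and $Y\ge\bar Ye^{-C(1+m)}$.
\item[(iii)] If $u>c$ on the arc $\mathcal A$, the solution can be constructed so that the curves $X(t,\cdot)$ are vertical. In particular, $\sup_x\TV U(x,\cdot)\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions \ref{global} and \ref{limit} with $\iota=1$, or with $\iota=0$ for (iii). The estimates for $V_h$ pass to the limit. The second statement in (ii) follows from \eqref{stream} and case (iii) in the proof of Proposition \ref{global}.
\end{proof}

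\begin{remark}
The setting of \cite[Theorem 8.1]{CKZ} is included. Take for $\mathcal T$ a small interval around the incoming temperature. Let $y=g(x)$ be a wall with $g'$ close in $BV$ to a nonincreasing $g_*'$. Since $x\ge c_0s$ along it for some $c_0>0$, $\mathbf{(H_1)}$ holds with $\vartheta_*(s)=\arctan g_*'(c_0s)$. In that setting $u>c$ on $\mathcal A$, so (iii) applies. Weak Lax shocks dissipate every convex entropy \cite[Chapter 8]{Da}. Hence the proof of Proposition \ref{limit} also gives there, away from the wall, the inequality for every convex entropy pair.
\end{remark}

\section{Large Heat Release}

Let $U_\infty$ be a constant state with $\theta=0$, $M_\infty>1$, $T_\infty>\Ti$, and $Y_\infty>0$. We now take $\iota=0$ and $\chi=0$. By \eqref{ray}, the segment
\[
\{\mathcal R(U_\infty,d):0\le d\le Y_\infty\}
\]
exists and is supersonic exactly when $Y_\infty<Y_{\rm cr}$. In that case, let $U_{\rm e}=\mathcal R(U_\infty,Y_\infty)$ be the burned state. Let $\Upsilon_{\rm e}$ be the function $\Upsilon$ with $M_{\rm e}$ in place of $M_\infty$.

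\begin{theorem}\label{large}
Assume $\mathbf{(H_3)}$.
\begin{enumerate}
\item[(i)] Let $Y_\infty<Y_{\rm cr}$. Let $\vartheta_*$ satisfy $\Theta<\min\{\pi,\Theta_{\rm vac}(M_{\rm e})\}$ and $\Upsilon_{\rm e}(-\Theta)T_{\rm e}\ne\Ti$. Then there is $s_*$ such that, for every $s_0\ge s_*$, there is $\varepsilon>0$ with the following property. If
\begin{equation}\label{small}
\|\bar U-U_\infty\|_{BV}+\|\vartheta\|_{BV([0,s_0))}+\delta_{\rm w}\big(\vartheta(s_0+\cdot)\big)\le\varepsilon,
\end{equation}
then there is a global supersonic entropy solution. Its variation is uniformly bounded on the vertical lines up to $\Gamma(s_0)$, and on the curves of Theorem \ref{main} beyond. In particular, taking $\vartheta_*=0$, this holds for every wall with small $\|\vartheta\|_{BV}$.
\item[(ii)] Let $Y_\infty>Y_{\rm cr}$, $\bar U=U_\infty$, and $\vartheta=0$. Then there is no global entropy solution with $u\ge c$ and $\operatorname{ess\,sup}_x\TV U(x,\cdot)<\infty$.
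\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Let $\delta$ now denote the left side of \eqref{small}. Run the scheme for $0\le t<s_0$, with $\mathcal K$ a small compact neighborhood of the segment. On $\mathcal K$ we have $T>\Ti$, so that $r\ge\kappa_0>0$. The top cell has the state
\[
\mathcal R\big(V_{\rm top}(0),\,Y_{\rm top}(0)-Y_{\rm top}(t)\big),\qquad 0\le Y_{\rm top}(t)\le Ce^{-\kappa_0t}.
\]
It therefore stays within $C\delta$ of the segment, and $|\theta_{\rm top}|\le C\delta$. Also $|\beta_0|=|\vartheta_h|\le\delta$. By Proposition \ref{apriori} and \eqref{range},
\[
\TV V_h(t,\cdot)+|\beta_0|\le C(\delta+\mathcal E(t)).
\]
Since $a_k\le C$, the definition of $\mathcal E$ and the discrete Gronwall inequality give $\mathcal E(t)\le Ce^{Cs_0}\delta$. Here $C$ does not depend on $s_0$. For small $\delta$, assumption \eqref{A} thus persists up to $t=s_0$.

The proof of Proposition \ref{limit} gives an entropy solution up to the vertical half-line that starts at $\Gamma(s_0)$. Its trace $U^1$ on that line satisfies $Y\ge0$ and
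\[
\|U^1-U_{\rm e}\|_{BV}\le C\big(e^{Cs_0}\delta+e^{-\kappa_0s_0}\big).
\]
Apply Theorem \ref{main} from this line, with the reference values $(M_{\rm e},p_{\rm e})$, with $N_*=1$, and with a small interval $\mathcal T$ around $T_{\rm e}$. Its smallness condition is met if we choose first $s_*$ large and then $\varepsilon$ small. The two solutions have the same trace, so their weak formulations add up. This proves (i).

\textbf{2.} Suppose that a solution as in (ii) exists. The limit $U(x,\infty)$ exists for almost every $x$. Translate the test functions in \eqref{weak} to $y=\infty$. We find that $\partial_xH_1=G$ for this limit, with the initial state $U_\infty$. Hence $\rho u$, $I$, $v$, and $B+Y$ are constant, and $Y_x=-\phi(T)Y/u$. By \eqref{ray}, $Y\ge Y_\infty-Y_{\rm cr}>0$. On the other hand, $B$ is nondecreasing, so $T\ge T_\infty>\Ti$ on the branch $u\ge c$. This forces $Y\to0$ as $x\to\infty$, a contradiction.
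\end{proof}

\section{Critical Ignition Temperatures}

In this section, $U_\infty$ is a constant supersonic state with $\theta=0$ and $Y=0$. The wall angle $\vartheta=\vartheta_*$ is smooth and nonincreasing. It vanishes near $s=0$ and equals $-\Theta$ for large $s$. We consider entropy solutions with
\begin{equation}\label{ball}
|U-U_\infty|\le\eta_0,
\end{equation}
where $\eta_0$ is small and depends only on $U_\infty$ and the gas. Let $U^0$ be the Prandtl--Meyer flow along this wall with the incoming state $U_\infty$. It is smooth, because its straight Mach lines diverge \cite{CF}. It has $(S,B,Y)=(S_\infty,B_\infty,0)$. We fix $\Theta_0>0$ so that $|U^0-U_\infty|\le\eta_0/2$ when $\Theta\le\Theta_0$.

Let $m$ be the stream function of $U$ that vanishes on the wall. The map $(x,y)\mapsto(x,m)$ is bi-Lipschitz, and it preserves weak formulations and entropy inequalities \cite{Wa}. With $\tau=1/(\rho u)$, $\xi=v/u$, $I=u+p\tau$, and $f=\phi(T)Y/u$, we obtain
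\begin{equation}\label{lag}
\begin{gathered}
\tau_x=\xi_m,\qquad I_x=(p\xi)_m,\qquad v_x=-p_m,\\
B_x=-Y_x=f,\qquad S_x\ge f/T,
\end{gathered}
\end{equation}
and $\xi$ equals the slope of the wall at $m=0$.

The next lemma uses the relative entropy method of Dafermos and DiPerna; see \cite[Chapter 5]{Da}. The comparison flow is allowed to have contact discontinuities.

\begin{lemma}\label{rel}
Let $U$ be an entropy solution that satisfies \eqref{ball}. Let $U^*(x,m)$ satisfy \eqref{ball} and be Lipschitz in $x$, uniformly in $m$. Assume that $p^*$ and $\xi^*$ are Lipschitz in $(x,m)$, and that $\xi^*$ is the slope of the wall at $m=0$. Put
\[
\mathbf r=\big(\tau^*_x-\xi^*_m,\ v^*_x+p^*_m,\ B^*_x-f^*,\ Y^*_x+f^*,\ S^*_x-f^*/T^*\big).
\]
Given $x_2,m_1>0$, there is $m_2$ such that, for almost every $x<x_2$,
\[
\int_0^{m_1}|U-U^*|^2(x,m)\,\dd m\le C\int_0^{m_2}|U-U^*|^2(0,m)\,\dd m+C\int_0^{x_2}\!\!\int_0^{m_2}|\mathbf r|^2\,\dd m\dd x .
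\]
The constant $C$ depends on $U^*$ only through its Lipschitz constant in $x$, and it does not depend on $U$.
\end{lemma}

\begin{proof}
The Gibbs relation reads
\[
\dd B=T\dd S+v\,\dd v+u\,\dd I-up\,\dd\tau .
\]
With $c_p=\gamma R/(\gamma-1)$, the associated quadratic form is
\[
\dd T\dd S+\dd v^2+\dd u\,\dd I-\dd(up)\,\dd\tau
=\frac{T}{c_p}\dd S^2+\dd v^2+\dd u^2+\frac{2\,\dd u\,\dd p}{\rho u}+\frac{\dd p^2}{\rho^2c^2}.
\]
It is positive definite because $u>c$. Hence $(S,v,I,\tau)$ are local coordinates, and $B$ is a uniformly convex function of them. Write $\Delta$ for the value at $U$ minus the value at $U^*$. For small $\eta_0$, the quantity
\[
\mathcal D=\frac1{u^*}\big(\Delta B-T^*\Delta S-v^*\Delta v-u^*\Delta I+u^*p^*\Delta\tau\big)
\]
is such that $\mathcal D+(\Delta Y)^2$ is comparable to $|\Delta U|^2$.

Differentiate $\mathcal D$ in $x$. By \eqref{lag}, the terms in which the derivative falls on $U$ are at most
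\begin{align*}
&\frac{f\Delta T}{u^*T}+\xi^*p_m-(p\xi)_m+p^*\xi_m\\
&\qquad=\frac{f\Delta T}{u^*T}-(\Delta p\,\Delta\xi)_m-\xi^*_m\Delta p-p^*_m\Delta\xi .
\end{align*}
This is valid in distributions, because the $m$-derivatives are multiplied only by the Lipschitz functions $\xi^*$, $1$, and $p^*$. By the symmetry of the Hessian of $B$, the remaining terms are
\[
-\frac1{u^*}\big(S^*_x\Delta T+v^*_x\Delta v+I^*_x\Delta u-\tau^*_x\Delta(up)\big)+O(|\Delta U|^2).
\]
Up to quadratic terms, $\Delta v=u^*\Delta\xi+\xi^*\Delta u$ and $\Delta(up)=u^*\Delta p+p^*\Delta u$. Using the Gibbs relation for $U^*$, we arrive at
\begin{align*}
\mathcal D_x+(\Delta p\,\Delta\xi)_m\le{}&\frac{\Delta T}{u^*}\Big(\frac fT-S^*_x\Big)-(v^*_x+p^*_m)\Delta\xi+(\tau^*_x-\xi^*_m)\Delta p\\
&-\frac{B^*_x-T^*S^*_x}{(u^*)^2}\,\Delta u+C|\Delta U|^2 .
\end{align*}
Since $f$ is Lipschitz, the right side is at most $C(|\Delta U|^2+|\mathbf r|^2)$. The same bound holds for $((\Delta Y)^2)_x$.

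Choose $\Lambda$ with $|\Delta p\,\Delta\xi|\le\Lambda\mathcal D$, and put $m_2=m_1+\Lambda x_2$. Integrate over $0<m<m_2-\Lambda x$. The flux vanishes at $m=0$, where $\Delta\xi=0$. Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}[Failure of the uniform bound]\label{crit}
Assume $\mathbf{(H_3)}$ and $0\le\Theta\le\Theta_0$. Suppose that
\[
\Ti=T_\infty\qquad\text{or}\qquad\Ti=\Upsilon(-\Theta)T_\infty .
\]
Then, for all $\varepsilon,N>0$, there is a step function $\bar U$ with $\bar Y\ge0$ and $\|\bar U-U_\infty\|_{BV}\le\varepsilon$ that has the following property. Every global entropy solution with this incoming flow that satisfies \eqref{ball} has
\[
\operatorname*{ess\,sup}_{x>0}\TV Y(x,\cdot)>N .
\]
In particular, Theorem \ref{main} is false without $\mathbf{(H_4)}$.
\end{theorem}

\begin{proof}
We insert a thin layer whose strata are alternately just above and just below the ignition temperature. We use $(p,\xi,S,B,Y)$ as state variables and write $\Xi=(S,B,Y)$.

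\textbf{1.} \emph{The strata.} If $\Ti=T_\infty$, let $x_1=0$ and let $m_0$ be large. Otherwise, let $m_0=0$ and let $x_1$ be an abscissa beyond which the wall is straight. Along the streamline $m=m_0$ of $U^0$, consider the ordinary differential equations
\[
B_x=TS_x=-Y_x=f,\qquad (p,\xi)=(p^0,\xi^0)(x,m_0).
\]
For small $z,\varsigma>0$, let $\Xi^\pm(x)$ be the solutions with $\Xi^\pm(x_1)=(S_\infty\pm\varsigma,B_\infty,z)$. Since $f$ is Lipschitz and vanishes at $Y=0$,
\[
|\Xi^\pm(0)-(S_\infty,B_\infty,0)|\le C_2(z+\varsigma),\qquad |\Xi^+(0)-\Xi^-(0)|\le C_2\varsigma,
\]
and $Y^\pm>0$. The constant $C_2$ is independent of $z$, $\varsigma$, and $m_0$.

For $x\ge x_1$, as long as the streamline stays in the same constant state of $U^0$, the pressure is constant and $T(p,S_\infty)=\Ti$. The temperature increases with $S$. Hence the solution $\Xi^-$ does not react, and $Y^-=z$. For $\Xi^+$, the temperature stays above $\Ti$ by a fixed amount. Thus there is $x_2>x_1+1$ such that $Y^+\le z/2$ on $[x_2-1,x_2]$. If $\Ti=T_\infty$, we now fix $m_0$ so large that the streamline does not meet the rarefaction wave before $x_2$. Both solutions stay well inside the ball \eqref{ball}, since $B+Y$ is conserved.

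Divide the layer $m_0<m<m_0+1/n$ into $2k$ equal strata. Put $\Xi^*=\Xi^+(x)$ and $\Xi^*=\Xi^-(x)$ on them alternately, and $\Xi^*=(S_\infty,B_\infty,0)$ outside the layer. Let $\bar U$ be the incoming flow with $(p,\xi)=(p_\infty,0)$ and $\Xi=\Xi^*(0,\cdot)$. Then
\[
\|\bar U-U_\infty\|_{BV}\le C(z+k\varsigma).
\]
Choose first $z$, then $k$, and then $\varsigma$, so that this is at most $\varepsilon$ and $(2k-1)z/4>N$. From now on, constants may depend on these choices, but not on $n$.

\textbf{2.} \emph{The comparison flow.} Let $\tilde U$ be the state $(p^0,\xi^0,\Xi^*)$, and put
\[
r_1=\tilde v_x+p^0_m,\qquad r_2=\tilde\tau_x-\xi^0_m .
\]
These functions vanish outside the layer. They are bounded and Lipschitz in $x$, uniformly in $n$, because $U^0$ is smooth and $\Xi^\pm_x$ is Lipschitz. Let $U^*$ be the state $(p^*,\xi^*,\Xi^*)$, where
\[
p^*=p^0-\int_0^mr_1\,\dd m',\qquad \xi^*=\xi^0+\int_0^mr_2\,\dd m' .
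\]
The two corrections and their $x$-derivatives are $O(1/n)$. Their $m$-derivatives cancel $r_1$ and $r_2$. In the layer, $(p^*,\xi^*)$ differs from $(p^0,\xi^0)(x,m_0)$ by $O(1/n)$. Consequently, $U^*$ satisfies the hypotheses of Lemma \ref{rel} for $x\le x_2$, with
\[
\mathbf r=O(1/n),\qquad U^*(0,\cdot)-\bar U=O(1/n).
\]

\textbf{3.} \emph{Conclusion.} By Lemma \ref{rel}, every solution that satisfies \eqref{ball} obeys
\[
\int_{m_0}^{m_0+1/n}|Y-Y^*|^2(x,m)\,\dd m\le\frac{C}{n^2}\qquad\text{for almost every }x<x_2 .
\]
Each stratum has width $1/(2kn)$, so the mean of $|Y-Y^*|$ over it is $O(n^{-1/2})$. For large $n$ and almost every $x\in(x_2-1,x_2)$, the means of $Y$ over adjacent strata therefore differ by at least $z/4$. Hence $\TV Y(x,\cdot)\ge(2k-1)z/4>N$.

Finally, if Theorem \ref{main} held here, its parts (i) and (iii) would give solutions that satisfy \eqref{ball} and have uniformly bounded variation, for all small $\varepsilon$. This contradicts what we have just proved.
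\end{proof}

\end{document}
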